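\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\kk}{\Bbbk}
\newcommand{\ba}{\mathbf a}
\newcommand{\be}{\mathbf e}
\newcommand{\EE}{\mathsf E}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\len}{\operatorname{length}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The weighted Hall--Rado formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A valuated polymatroid is a polymatroid whose bases carry weights. We attach an augmented Bergman class to each one, and we show that its intersection numbers with arbitrary coordinate simplices are the optimal values of a weighted matching problem. When all weights are $0$ or $1$, this is the Hall--Rado formula of Eur and Larson. We prove that no other classes obey such a formula, and we find the formula that replaces it for an arbitrary class. We also obtain exact root counts on subgroups of vector groups, and a local Hall--Rado formula that holds at the generic point of every variety.
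\end{abstract}

\maketitle

\section{Introduction}
\noindent
Fix a set $E=\{1,\dots,m\}$ and a vector $\ba=(a_1,\dots,a_m)$ of positive integers with sum $n$.

\begin{definition}
A \emph{valuated polymatroid} of rank $r$ on $E$ is a nonzero function $\mu\colon\ZZ^E\to\RR_{\ge0}$, supported on nonnegative vectors with coordinate sum $r$, that has the following exchange property. If $u,v$ are in the support and $u_i>v_i$, then there is $j$ with $u_j<v_j$ and
\[
\mu(u)\,\mu(v)\le\mu(u-\be_i+\be_j)\,\mu(v+\be_i-\be_j).
\]
It has \emph{cage} $\ba$ if $u\le\ba$ for all $u$ in its support.
\end{definition}

Equivalently, $-\log\mu$ is an M-convex function \cite{Mur03}. For cage $(1,\dots,1)$ one obtains the valuated matroids of \cite{DW}. The valuated polymatroids with values in $\{0,1\}$ are the indicator functions of the sets of bases of polymatroids, and we identify a polymatroid with this function.

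\medskip
The geometric problem behind this paper is a root count. Let $V=\bigoplus_{i\in E}V_i$ with $\dim V_i=a_i$, and let $Y\subseteq V$ be a closed subvariety of dimension $r$. For $w_1,\dots,w_r\in\ZZ^E_{\ge0}$, let $N_Y(w_1,\dots,w_r)$ be the number of solutions on $Y$, counted with multiplicity, of the system
\[
g_{k,1}(v_1)+\dots+g_{k,m}(v_m)=0\qquad(k=1,\dots,r),
\]
where $g_{k,i}$ is a general polynomial of degree $w_{k,i}$ on $V_i$. If $u_i$ of the vectors $w_k$ equal $\be_i$ for each $i$, this number is the \emph{multidegree} $\mu_Y(u)$. For a linear subspace, $\mu_Y$ is the polymatroid that it realizes. In characteristic $p$ the group $V$ has many other subgroups. For example, $\{(s,t,s+t,s+t^p)\}\subset\kk^4$ has multidegree $p$ at $\be_1+\be_4$ and $\be_3+\be_4$, and $1$ at the other four pairs.

\medskip
We compute in the following ring. A \emph{spline} is a continuous function on $\RR^E_{\ge0}$ that is polynomial on each cone of some polyhedral fan subdividing this orthant. Choose a map of finite sets $\pi\colon\EE\to E$ with $|\pi^{-1}(i)|=a_i$. The substitution
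\begin{equation}\label{eq:x}
x_i=\max\big(0,\ z_j: j\in\pi^{-1}(i)\big)
\end{equation}
turns a spline into a piecewise polynomial function of $z\in\RR^\EE$, and hence into a toric Chow class. These classes form a graded ring $A^\bullet(\ba)$, with a degree map $\deg\colon A^n(\ba)\to\RR$; see Section~\ref{ssec:pp}. For $w\in\RR^E_{\ge0}$, the \emph{weighted simplicial generator}
\[
h_w=\max_{i\in E}w_ix_i\in A^1(\ba)
\]
is the nef class of the simplex $\operatorname{conv}(0,\ w_{\pi(j)}\be_j:j\in\EE)$. The classes $h_S=h_{\be_S}$ are the simplicial generators of \cite{EL}. They generate the real Chow ring of the polystellahedral variety $X_\ba$, which is a subring of $A^\bullet(\ba)$.

\begin{definition}
The \emph{augmented Bergman class} $[\Sigma_\mu]\in A^{n-r}(\ba)$ of a valuated polymatroid $\mu$ with rank $r$ and cage $\ba$ is the class of the spline $\max_u\mu(u)\,x^{\ba-u}$. We write $\deg_\mu(\eta)=\deg(\eta\cdot[\Sigma_\mu])$.
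\end{definition}

This is the class of a balanced fan with positive weights (Proposition~\ref{prop:positive}). For a polymatroid it is the class defined by Eur and Larson (Remark~\ref{rem:same}). Their Hall--Rado formula \cite[Theorem 1.3 and Section 5.2]{EL} says that, for a polymatroid, $\deg_\mu(h_{S_1}\cdots h_{S_r})$ is $1$ if one can choose $i_k\in S_k$ so that $\be_{i_1}+\dots+\be_{i_r}$ is a basis, and is $0$ otherwise. We allow arbitrary real weights, both on the bases and on the generators.

\begin{theorem}\label{thm:HR}
Let $\mu$ be a valuated polymatroid with rank $r$ and cage $\ba$, and let $w_1,\dots,w_r\in\RR^E_{\ge0}$. Then
\begin{equation}\label{eq:HR}
\deg_\mu(h_{w_1}\cdots h_{w_r})=\max_{i_1,\dots,i_r\in E}\ \mu(\be_{i_1}+\dots+\be_{i_r})\,w_{1,i_1}\cdots w_{r,i_r}.
\end{equation}
\end{theorem}

The right-hand side is the optimal value of a valuated independent assignment problem in the sense of \cite{Mur96}. Valuated polymatroids are the exact range of validity of the formula.

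\begin{theorem}\label{thm:converse}
For a nonzero class $\xi\in A^{n-r}(\ba)$, the following are equivalent.
\begin{enumerate}
\item $\xi=[\Sigma_\mu]$ for a valuated polymatroid $\mu$ with cage $\ba$.
\item For some nonnegative function $\mu$ on $\{u\in\ZZ^E_{\ge0}:|u|=r\}$, the number $\deg(\xi\,h_{w_1}\cdots h_{w_r})$ always equals the right-hand side of \eqref{eq:HR}.
\item For some nonnegative function $\nu$ on the same set, $\deg(\xi\,h_w^r)=\max_u\nu(u)w^u$ for all $w\in\RR^E_{>0}$.
\end{enumerate}
In that case the functions in (1) and (2) are both $u\mapsto\deg(\xi\,x^u)$.
\end{theorem}

No positivity of $\xi$ is assumed. For a class that fails these conditions, Theorem~\ref{thm:general} still gives an exact formula, as a sum over the cones of a fan. For subvarieties we obtain the following. Put
\[
W(u)=\max\{w_{1,i_1}\cdots w_{r,i_r}:\be_{i_1}+\dots+\be_{i_r}=u\}.
\]

\begin{theorem}\label{thm:varieties}
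Every $r$-dimensional subvariety $Y\subseteq V$ has a class $[Y]\in A^{n-r}(\ba)$ such that $N_Y(w_1,\dots,w_r)=\deg([Y]\,h_{w_1}\cdots h_{w_r})$, and
\[
\max_u\mu_Y(u)W(u)\ \le\ N_Y(w_1,\dots,w_r)\ \le\ \sum_u\mu_Y(u)W(u).
\]
The lower bound is attained for all $w_1,\dots,w_r$ if and only if $\mu_Y$ is a valuated polymatroid and $[Y]=[\Sigma_{\mu_Y}]$. This holds whenever $Y$ is a subgroup of $V$.
\end{theorem}

The lower bound has a direct meaning. If the $k$-th equation involves only $V_{i_k}$, the system has $\mu_Y(\be_{i_1}+\dots+\be_{i_r})\prod_kw_{k,i_k}$ solutions. On a subgroup, and in particular on a linear subspace, the general system has no more solutions than the best of these special ones.

\medskip
These theorems relate to earlier work as follows.
\begin{itemize}
\item When $\mu$ and the $w_k$ take values in $\{0,1\}$, Theorem~\ref{thm:HR} is \cite[Theorem 1.3]{EL}. That formula has since been given a second proof for matroids \cite{Lar} and a $K$-theoretic version \cite{LLPP}, both unweighted. To our knowledge, Theorem~\ref{thm:HR} is new already for ordinary matroids with general $w_k$.
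\item Criteria of Hall--Rado type decide when multidegrees are nonzero, for all varieties \cite{CCLMZ} and for a class of tropical varieties \cite{CR}. Theorem~\ref{thm:varieties} concerns the values of the intersection numbers.
\item Theorem~\ref{thm:converse} is a weighted counterpart of Fink's theorem that tropical varieties of degree one are tropical linear spaces \cite{Fin}.
\item Theorem~\ref{thm:dragon} extends the dragon Hall--Rado formulas of \cite[Theorem 5.2.4]{BES} and \cite[Theorem 6.4]{EL}, which go back to \cite{Pos}. Theorem~\ref{thm:signed} contains both Theorem~\ref{thm:HR} for valuated matroids and the signed transversal formula of \cite[Theorem A]{EFLS}.
\end{itemize}

\smallskip
The second main result of \cite{EL} identifies the valuative group of polymatroids with the Chow homology of $X_\ba$. It also extends.

\begin{definition}
Let $\widehat\mu\colon\RR^E\to\RR_{\ge0}$ be the smallest log-concave function that is at least $\mu$ on $\ZZ^E$. The \emph{weighted valuative group} $\operatorname{WVal}_r(\ba)$ is the real span of the functions $\widehat\mu$, for $\mu$ a valuated polymatroid with rank $r$ and cage $\ba$.
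\end{definition}

For a polymatroid, $\widehat\mu$ is the indicator function of the base polytope.

\begin{theorem}\label{thm:val}
The assignment $\widehat\mu\mapsto[\Sigma_\mu]$ defines an isomorphism from $\operatorname{WVal}_r(\ba)$ to the degree $n-r$ part of the subalgebra of $A^\bullet(\ba)$ generated by the $h_w$.
\end{theorem}

Our definition of $[\Sigma_\mu]$ is suggested by \cite{BEST,EHL}, where the Bergman class of a matroid is a top Chern class whose torus localizations are monomials. In place of the exceptional isomorphism used in \cite{EL}, we use Brion's pushforward of piecewise polynomials. The main point is that it turns a maximum of monomials into their sum (Theorem~\ref{thm:maxsum}).

\medskip
Section 2 treats splines, and Section 3 treats the classes $[\Sigma_\mu]$. Section 4 proves two pushforward formulas, from which Section 5 deduces the theorems above. Section 6 gives dragon, signed, and local versions of Theorem~\ref{thm:HR}.

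\subsection*{Notations}
Varieties are irreducible and defined over an algebraically closed field $\kk$. Fans need not be rational. We write $\be_S=\sum_{i\in S}\be_i$, $|u|=\sum_iu_i$, and $x^u=\prod_ix_i^{u_i}$. The reciprocal $1/w$, the maximum $w\vee w'$, and inequalities between vectors are taken coordinatewise. The \emph{pieces} of a piecewise polynomial function are its polynomials on full-dimensional cones.

\section{The toric geometry of splines}

We recall the piecewise polynomial model of toric intersection theory, and then find a convenient representative for each class in $A^\bullet(\ba)$.

\subsection{Piecewise polynomials}\label{ssec:pp}
Write a full-dimensional simplicial cone in $\RR^N$ as $\sigma=\{\ell_1\ge0,\dots,\ell_N\ge0\}$, with linear forms of determinant $\pm1$, and put $\varepsilon_\sigma=\ell_1\cdots\ell_N$. Let $\mathcal A^\bullet$ be the ring of continuous functions on $\RR^\EE$ that are polynomial on the cones of some complete fan, modulo the ideal generated by linear functions. Then $A^\bullet(\ba)$ is the image of the ring of splines in $\mathcal A^\bullet$ under \eqref{eq:x}. We use the following facts from \cite{Bri96,Bri97,Est}.
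\begin{itemize}
\item If $F$ is homogeneous of degree $n$, with pieces $F_\sigma$ on a complete simplicial fan, then $\deg F=\sum_\sigma F_\sigma/\varepsilon_\sigma$ is a real number that depends only on the class of $F$.
\item The functions that are polynomial on the cones of a complete unimodular fan $\Sigma$ give a copy of $A^\bullet(X_\Sigma)_\RR$ in $\mathcal A^\bullet$, with its usual degree map. The divisor of a ray corresponds to its \emph{Courant function}, the piecewise linear function that is $1$ on the generator of that ray and $0$ on the other rays.
\item $\mathcal A^{n-r}$ is the space of $r$-dimensional balanced fans with real weights. Multiplying by a piecewise linear function amounts to taking its corner locus.
\end{itemize}
The hyperplanes $x_i=x_j$ cut $\RR^E_{\ge0}$ into a simplicial fan, the \emph{braid fan}. The $h_S$ span its piecewise linear functions, so they generate its ring of splines. After the sign change $z\mapsto-z$, they are the divisors $h_S$ of \cite[Section 2.3]{EL}.

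\subsection{The pushforward}
For a spline $f$ with pieces $f_\sigma$ on a simplicial fan, set
\[
p_*f=x_1\cdots x_m\sum_\sigma\frac{f_\sigma}{\varepsilon_\sigma}.
\]
By \cite[Section 2]{Bri97}, this is a polynomial that does not depend on the fan. The map $p_*$ is $\RR[x]$-linear, preserves degrees, and sends $1$ to $1$.

\begin{lemma}\label{lem:push}
Let $f$ be a spline and let $i\in E$.
\begin{enumerate}
\item $(p_*f)|_{x_i=0}=p_*(f|_{x_i=0})$.
\item If $f$ does not depend on $x_i$, then $p_*f$ may be computed in the remaining variables.
\item If all pieces of $f$ have degree at most $d$ in $x_i$, then so does $p_*f$.
\end{enumerate}
\end{lemma}

\begin{proof}
The term of $\sigma$ vanishes on $x_i=0$ unless $\sigma$ has a facet $\tau$ in this hyperplane, and then $(\varepsilon_\sigma/x_i)|_{x_i=0}=\varepsilon_\tau$. This proves (1). For (2), use a product fan. For (3), note that every $\varepsilon_\sigma$ has degree at least one in $x_i$.
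\end{proof}

\begin{lemma}\label{lem:degree}
Let $c=(c_1,\dots,c_N)$ be the Courant functions of a complete simplicial fan in $\RR^\EE$, and let $f$ be a spline of degree $n$ in $N$ variables. Then $\deg f(c)=\deg\,(p_*f)(c)$. In particular, the degree in $A^\bullet(\ba)$ of a spline $f$ of degree $n$ on $\RR^E_{\ge0}$ is the coefficient of $x^\ba$ in $p_*f$.
\end{lemma}

\begin{proof}
On a maximal cone $\sigma$, the Courant functions of its rays are coordinates identifying $\sigma$ with an orthant, and the others vanish. A linear change of coordinates multiplies all the $\varepsilon_{\sigma'}$ by one constant. By Lemma~\ref{lem:push}(1), the cones inside $\sigma$ therefore contribute $(p_*f)(c)_\sigma/\varepsilon_\sigma$ to $\deg f(c)$. This proves the first statement.

For the second, take the fan of $\prod_i\PP^{a_i}$, with rays $\be_{\pi^{-1}(i)}$ and $-\be_j$. The function \eqref{eq:x} is the Courant function of $\be_{\pi^{-1}(i)}$, so it is the $i$-th hyperplane class. Hence $\deg x^u$ is $1$ for $u=\ba$ and $0$ for all other $u$ with $|u|=n$.
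\end{proof}

\subsection{Reduced splines}
We call a spline \emph{reduced} if its pieces have degree at most $a_i$ in $x_i$ for every $i$.

\begin{lemma}\label{lem:relation}
If a spline $g$ vanishes on $x_i=0$, then $x_i^{a_i}g$ is zero in $A^\bullet(\ba)$.
\end{lemma}

\begin{proof}
It has the same class as $g\prod_{j\in\pi^{-1}(i)}(x_i-z_j)$, which is the zero function by \eqref{eq:x}.
\end{proof}

\begin{proposition}\label{prop:reduced}
Every class in $A^k(\ba)$ is represented by a reduced spline of degree $k$.
\end{proposition}

\begin{proof}
Let $f$ be a spline of degree $k$. Fix $i$, put $t=x_i$, and let $x'$ denote the other variables. Subdivide the orthant of $x'$ so finely that, over each maximal cone $\tau$, the walls of $f$ lie on the graphs of linear forms $0\le c_1\le\dots\le c_N$ in $x'$. By continuity, consecutive pieces differ by $(t-c_j)g_j$ for a polynomial $g_j$. So on $\tau\times\RR_{\ge0}$ we have
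\[
f=f_0+\sum_j\max(0,t-c_j)\,g_j .
\]
Define $f'$ by deleting from $f_0$ the terms of $t$-degree greater than $a_i$, and from each $g_j$ the terms of $t$-degree greater than $a_i-1$. The pieces of $f'$ have $t$-degree at most $a_i$, and $f=f'+t^{a_i}g$, where $g$ is continuous, piecewise polynomial, and zero at $t=0$.

For each fixed $x'$, such a decomposition is unique. Indeed, the difference of two choices of $g$ is a continuous piecewise constant function of $t$ that vanishes at $0$. So $f'$ and $g$ glue to splines, and $f'$ has the same class as $f$ by Lemma~\ref{lem:relation}. Deleting terms of $g_j$ does not increase the degree of $(t-c_j)g_j$ in any variable. Hence degree bounds in the other variables are preserved, and we may treat the elements of $E$ one at a time.
\end{proof}

\section{Augmented geometry of valuated polymatroids}

\subsection{The spline of a valuated polymatroid}
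For a valuated polymatroid $\rho$ with any cage, or for $\rho=0$, put
\[
\varphi_\rho(x)=\max_u\rho(u)x^u .
\]
We use four results of discrete convex analysis, stated multiplicatively. Here $\rho$ and $\rho'$ are valuated polymatroids and $x>0$.
\begin{enumerate}
\item[(M1)] A vector $u$ in the support of $\rho$ maximizes $\rho(u)x^u$ if and only if $\rho(u)x_i\ge\rho(u-\be_i+\be_j)x_j$ for all $i,j$ \cite[Theorem 6.26]{Mur03}.
\item[(M2)] The convolution $(\rho*\rho')(u)=\max_v\rho(v)\rho'(u-v)$ is a valuated polymatroid \cite[Theorem 6.13]{Mur03}.
\item[(M3)] A nonzero, finitely supported function $\nu\colon\ZZ^E_{\ge0}\to\RR_{\ge0}$ is a valuated polymatroid if and only if, for every $x>0$, the maximizers of $\nu(u)x^u$ are the bases of a polymatroid \cite[Theorem 6.30]{Mur03}.
\item[(M4)] If $\rho\rho'$ is not zero and is maximized at $u_0$, then there is $x>0$ such that $u_0$ maximizes both $\rho(u)x^u$ and $\rho'(u)x^{-u}$ \cite[Theorem 8.17]{Mur03}.
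\end{enumerate}
By (M1), $\varphi_\rho$ is a spline, and for a polymatroid it is a spline on the braid fan. Clearly $\varphi_{\rho*\rho'}=\varphi_\rho\varphi_{\rho'}$. A nonzero $w\in\RR^E_{\ge0}$ is a valuated polymatroid $\be_i\mapsto w_i$ of rank one, with $\varphi_w=h_w$.

The exchange property is preserved by translation, by negation, and by restriction to a box. In particular, if $\mu$ has cage $\ba$, then its \emph{dual} $\mu^\perp(u)=\mu(\ba-u)$ is a valuated polymatroid. The class $[\Sigma_\mu]$ is represented by the reduced spline $\varphi_{\mu^\perp}$.

\begin{lemma}\label{lem:slice}
Let $\rho_\le$, $\rho_\ge$, and $\rho_=$ be the restrictions of $\rho$ to $u_i\le k$, $u_i\ge k$, and $u_i=k$, where $k\in\ZZ$. Then $\varphi_\rho=\varphi_{\rho_\le}+\varphi_{\rho_\ge}-\varphi_{\rho_=}$.
\end{lemma}

\begin{proof}
Fix $x>0$ and let $b_l=\max\{\rho(u)x^u:u_i=l\}$. The exchange property gives $b_lb_{l'}\le b_{l+1}b_{l'-1}$ for $l<l'$. So the sequence $(b_l)$ is log-concave with no internal zeros, and is therefore unimodal. It follows that the smaller of $\varphi_{\rho_\le}(x)$ and $\varphi_{\rho_\ge}(x)$ is $\varphi_{\rho_=}(x)$. The larger is $\varphi_\rho(x)$.
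\end{proof}

\subsection{Augmented Bergman classes}

\begin{proposition}\label{prop:truncate}
The class of $\varphi_\rho$ in $A^\bullet(\ba)$ does not change when $\rho$ is restricted to the box $u\le\ba$. Thus it is either zero or an augmented Bergman class.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:slice} with $k=a_i$. We have $\varphi_{\rho_\ge}=x_i^{a_i}g$ for a spline $g$, and $\varphi_{\rho_=}=x_i^{a_i}g|_{x_i=0}$. These have the same class by Lemma~\ref{lem:relation}, so we may replace $\rho$ by $\rho_\le$. Repeat for each $i$.
\end{proof}

The rest of this section describes $[\Sigma_\mu]$ as a fan and is not used later. The proof combines the multisymmetric lift of \cite{EL,GRSU} with the description of matroid fans by tropical modifications \cite{Sha}.

\begin{proposition}\label{prop:positive}
The balanced fan corresponding to $[\Sigma_\mu]$ has nonnegative weights.
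\end{proposition}

\begin{proof}
For $U\in\ZZ^\EE_{\ge0}$, put $\widetilde\rho(U)=\mu^\perp(\sum_jU_j\be_{\pi(j)})$. This is a valuated polymatroid: exchange within a fiber of $\pi$ when possible, and otherwise use the exchange property of $\mu^\perp$. With $z^+=z\vee0$ we have $\varphi_{\mu^\perp}(x)=\varphi_{\widetilde\rho}(z^+)$. By Proposition~\ref{prop:truncate} for the cage $(1,\dots,1)$ on $\EE$, it suffices to treat $\varphi_\rho(x)$, where $\rho$ is a valuated matroid on $\EE$ and now $x=z^+$.

We induct on $|\EE|$. If $\rho$ has rank zero, then $\varphi_\rho$ is a positive constant. Otherwise choose $j$ in some basis and write $\varphi_\rho=\max(x_j\varphi_1,\varphi_0)$, where $\varphi_1$ and $\varphi_0$ come from the bases that do and do not contain $j$. On the open orthant put $\psi=\varphi_0/\varphi_1$. Suppose $B$ is optimal among the bases containing $j$. Exchanging with an optimal basis that avoids $j$, if there is one, shows that
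\[
\psi=\max\big(0,\ \rho(B-j+l)\,x_l/\rho(B):l\notin B\big).
\]
So $\psi$ is continuous and piecewise linear, and it extends to a spline. Thus $\varphi_\rho=\varphi_1\cdot\max(z_j,\psi)$. The corresponding fan is the graph of $\psi$ over the fan of $\varphi_1$, together with the cones in direction $-\be_j$ below the graph over the fan of $\psi\varphi_1=\varphi_0$, with the inherited weights. These are nonnegative by induction.
\end{proof}

\begin{remark}
Let $\mu$ be a valuated matroid, let $x>0$, and let $\mathrm M_x$ be the matroid of bases maximizing $\mu(B)/x^B$. Near $x$, the spline $\varphi_{\mu^\perp}$ is a rescaling of the spline of $\mathrm M_x^\perp$ near $(1,\dots,1)$. So $x$ lies on the fan exactly when $\mathrm M_x$ is loopless. In other words, the part of the fan in the open orthant is the coordinatewise exponential of the tropical linear space of $\mu$ \cite{Spe}.
\end{remark}

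\section{Two pushforward formulas}

\subsection{Maxima become sums}
For a polymatroid, the following identity is Brion's formula for the lattice points of the base polytope; compare \cite[Section 4]{Pos}.

\begin{theorem}\label{thm:maxsum}
For every valuated polymatroid $\rho$, we have $p_*\varphi_\rho=\sum_u\rho(u)x^u$.
\end{theorem}

\begin{proof}
We induct on the size of the support. Suppose some integer $k$ lies strictly between the least and greatest values of $u_i$ on the support. Then $\rho_\le,\rho_\ge,\rho_=$ have smaller supports and $\rho=\rho_\le+\rho_\ge-\rho_=$, so we conclude by Lemma~\ref{lem:slice}.

Otherwise, after dividing by a monomial, we may assume that the support lies in $\{0,1\}^E$. By Lemma~\ref{lem:push}(3), $p_*\varphi_\rho$ is a combination of squarefree monomials $x^B$, with $|B|$ equal to the rank of $\rho$. Setting $x_i=0$ for all $i\notin B$ turns $\varphi_\rho$ into the polynomial $\rho(\be_B)x^B$. By Lemma~\ref{lem:push}(1), the coefficient of $x^B$ is $\rho(\be_B)$.
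\end{proof}

\subsection{Arbitrary classes}
A \emph{Laurent spline} is a continuous function on the open orthant that is a Laurent polynomial on each cone of some fan. It becomes a spline after multiplication by a high power of the product of the variables, so $p_*$ extends to Laurent splines by linearity. Let $\CT(G)$ be the constant term of $p_*G$.

\begin{lemma}\label{lem:eliminate}
Let $G(t,x')$ be a Laurent spline, and let $c(x')$ be a Laurent spline each of whose pieces is a positive multiple of a variable. Suppose that the pieces of $G$ involve only nonpositive powers of $t$ where $t\le c$, and only nonnegative powers of $t$ where $t\ge c$. Then $G'(x')=G(c(x'),x')$ is a Laurent spline, and $\CT(G)=\CT(G')$.
\end{lemma}

\begin{proof}
The first claim is clear. Since $G-G'$ vanishes on $t=c$, it is a sum $G_-+G_+$ of Laurent splines supported on $t\le c$ and $t\ge c$ respectively. Compute their pushforwards on a simplicial fan on whose cones $t-c$ is linear and of constant sign.

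A cone $\sigma$ in $t\le c$ does not contain the positive $t$-axis. So at least two of its facet equations involve $t$, and $\varepsilon_\sigma$ has $t$-degree at least two. Hence each term of $p_*G_-$ tends to $0$ as $t\to\infty$. A cone $\sigma$ in $t\ge c$ has no facet in $t=0$, so $t$ does not divide $\varepsilon_\sigma$. Hence each term of $p_*G_+$ vanishes at $t=0$. Neither Laurent polynomial has a constant term, and we conclude by Lemma~\ref{lem:push}(2).
\end{proof}

\begin{theorem}\label{thm:general}
Let $f$ be a reduced spline of degree $n-r$, and put $\vol_f(w)=w^\ba f(1/w)$ for $w>0$. Let $w_1,\dots,w_l\in\RR^E_{>0}$, and let $d\in\ZZ^l_{\ge0}$ satisfy $|d|=r$. Then
\[
\deg\big(f\,h_{w_1}^{d_1}\cdots h_{w_l}^{d_l}\big)=\text{the coefficient of $s^{-d}$ in }\ p_*\vol_f\Big(\frac{w_1}{s_1}\vee\dots\vee\frac{w_l}{s_l}\Big),
\]
where the pushforward is taken in the variables $s_1,\dots,s_l$.
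\end{theorem}

\begin{proof}
Put $g=f/x^\ba$. Every monomial in a piece of $g$ has nonpositive exponents with sum $-r$. We compute in two ways the constant term of the pushforward of
\[
\Psi(x,s)=g(x)\,s^d\prod_{k=1}^l\max\big(1,\ h_{w_k}(x)/s_k\big)^r .
\]
First eliminate each $s_k$, using Lemma~\ref{lem:eliminate} with $c=h_{w_k}$. The lemma applies because the exponent of $s_k$ is $d_k-r$ where $s_k\le c$, and $d_k$ where $s_k\ge c$. We obtain $\CT(\Psi)=\CT(g\prod_kh_{w_k}^{d_k})$, which is the left-hand side by Lemma~\ref{lem:degree}.

Next eliminate $x_1,\dots,x_m$ instead. For $0\le j\le m$, set
\[
M_k^{(j)}=\max\big(s_k,\ w_{k,i}x_i:i>j\big),\qquad c_i^{(j)}=\min_kM_k^{(j)}/w_{k,i},
\]
\[
\Psi_j=g\big(c_1^{(j)},\dots,c_j^{(j)},x_{j+1},\dots,x_m\big)\,s^d\prod_k\big(M_k^{(j)}/s_k\big)^r .
\]
Then $\Psi_0=\Psi$. We check the hypothesis of Lemma~\ref{lem:eliminate} for $\Psi_{j-1}$, with $t=x_j$ and $c=c_j^{(j)}$. Where $t\le c$, we have $M_k^{(j-1)}=M_k^{(j)}$ for all $k$. So $t$ occurs only as the $j$-th argument of $g$, with nonpositive exponents, and setting $t=c$ gives $\Psi_j$. Where $t\ge c$, some $M_k^{(j-1)}$ equals $w_{k,j}t$. So the last product contributes an exponent of at least $r$ to $t$, while $g$ contributes at least $-r$.

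Hence $\CT(\Psi)=\CT(\Psi_m)$. Since $1/c_i^{(m)}=\max_kw_{k,i}/s_k$, we have $\Psi_m=s^d\vol_f(\bigvee_kw_k/s_k)$.
\end{proof}

The case $l=1$ and Proposition~\ref{prop:reduced} give the following.

\begin{corollary}\label{cor:normal}
Every $\xi\in A^{n-r}(\ba)$ has a unique reduced representative $f$ of degree $n-r$, and $\deg(\xi\,h_w^r)=w^\ba f(1/w)$ for all $w>0$.
\end{corollary}

\section{Proofs of main theorems}

\subsection{The weighted Hall--Rado formula and its converse}

\begin{proof}[Proof of Theorem~\ref{thm:HR}]
Both sides vanish if some $w_k$ is zero. Otherwise $\rho=\mu^\perp*w_1*\dots*w_r$ is a valuated polymatroid of rank $n$ by (M2), and $\varphi_\rho=\varphi_{\mu^\perp}h_{w_1}\cdots h_{w_r}$. By Lemma~\ref{lem:degree} and Theorem~\ref{thm:maxsum}, the degree of this spline is
\[
\rho(\ba)=\max_{i_1,\dots,i_r}\mu^\perp(\ba-\be_{i_1}-\dots-\be_{i_r})\,w_{1,i_1}\cdots w_{r,i_r}.\qedhere
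\]
\end{proof}

\begin{remark}\label{rem:same}
If $\mu$ is a polymatroid, then $\varphi_{\mu^\perp}$ is a spline on the braid fan, so $[\Sigma_\mu]\in A^\bullet(X_\ba)_\RR$. By Theorem~\ref{thm:HR} and \cite[Theorem 1.3]{EL}, this class and the augmented Bergman class of \cite{EL} pair equally with every monomial in the $h_S$. They are therefore equal, by Poincar\'e duality on $X_\ba$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Theorem~\ref{thm:HR} shows that (1) implies (2), and (2) clearly implies (3). Taking the $w_k$ to be standard basis vectors gives the last sentence of the theorem.

Assume (3), and let $f\ne0$ be the reduced representative of $\xi$. By Corollary~\ref{cor:normal}, on the open orthant
\[
f(x)=\max_vc_vx^v,\qquad\text{where }c_v=\nu(\ba-v).
\]
Let $Q$ be the convex hull of $\{v:c_v>0\}$, with the regular subdivision given by the concave envelope $\theta$ of $v\mapsto\log c_v$. If $v$ is a vertex of the subdivision, then $f=c_vx^v$ on an open set. As $f$ is a spline, $v\ge0$. So $Q$ lies in the box $0\le v\le\ba$.

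Let $[v,v']$ be an edge of the subdivision. Near some positive point of the smooth hypersurface $c_vx^v=c_{v'}x^{v'}$, the function $f$ is the maximum of these two monomials. It is then not differentiable along the hypersurface. A spline is smooth outside finitely many hyperplanes, so an open part of the hypersurface is an open part of a hyperplane $\ell=0$. Hence $\ell$ divides $c_vx^v-c_{v'}x^{v'}$, and the Newton polytope of $\ell$ is a Minkowski summand of $[v,v']$. It is not a point, since $\ell$ vanishes at a positive vector. Therefore $v-v'$ is parallel to some $\be_i-\be_j$.

A lattice polytope in $\RR^E_{\ge0}$ with all edges in such directions is the base polytope of a polymatroid; see \cite{AA}. So every cell of the subdivision is one. Define $\rho=e^\theta$ on $Q\cap\ZZ^E$, and $\rho=0$ elsewhere. For each $x>0$, the maximizers of $\rho(v)x^v$ are the lattice points of a cell. By (M3), $\rho$ is a valuated polymatroid with cage $\ba$. Since $f=\varphi_\rho$, we have $\xi=[\Sigma_{\rho^\perp}]$.
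\end{proof}

\subsection{Subvarieties}
We obtain the class of a subvariety from the equivariant classes of its initial degenerations, in the manner of \cite{Kat}. Choose bases of the $V_i$, so that $V=\kk^\EE$. Let $T=(\kk^*)^E$ act by scaling the summands $V_i$, and let $\overline Y$ be the closure of $Y$ in $P=\prod_i\PP(V_i\oplus\kk)$.

For any sufficiently fine unimodular subdivision $\Delta$ of $\RR^E_{\ge0}$, the map $t\mapsto t\overline Y$ from $T$ to the Hilbert scheme of $P$ extends to the toric variety $X_\Delta$. Intersecting with $V$ gives a $T$-invariant flat family $\mathcal Y\subseteq X_\Delta\times V$. Its equivariant class lies in $A_T^\bullet(X_\Delta\times V)=A_T^\bullet(X_\Delta)$, so it is a spline $f_Y$ on $\Delta$ \cite{Bri96}. By flatness, the piece of $f_Y$ on a maximal cone $\sigma$ is the equivariant class of the fiber $Y_\sigma\subseteq V$ over the corresponding fixed point. This class is a sum of classes $x^{\ba-u}$ of coordinate subspaces \cite[Chapter 8]{MS}. Thus $f_Y$ is reduced, and it does not change when $\Delta$ is refined. Let $[Y]$ be its class in $A^{n-r}(\ba)$.

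\begin{proof}[Proof of Theorem~\ref{thm:varieties}]
The toric variety $X_\Delta\times V$ has the product fan on $\RR^E_{\ge0}\times\RR^\EE_{\ge0}$, with coordinates $(x,s)$. Consider the subfan on which $\min(x_i,\ s_j:j\in\pi^{-1}(i))=0$ for all $i$, and let $U$ be the corresponding open subvariety. The linear map $z_j=x_{\pi(j)}-s_j$ carries this subfan isomorphically onto a complete unimodular fan in $\RR^\EE$, with inverse determined by \eqref{eq:x}. The toric variety $X$ of the latter fan is the free quotient $U/T$. It maps to $P$, and it contains $V=(T\times V)/T$ as the complement of the divisors given by the rays of $\Delta$. The closure $Y'$ of $Y$ in $X$ is $(\mathcal Y\cap U)/T$, so its class is $[Y]$.

Choose $\Delta$ so that the $h_{w_k}$ are linear on its cones. The polynomials $\sum_ig_{k,i}(v_i)$ are sections of $h_{w_k}$. They have no base point on $X$, because they include the monomials at the vertices of their Newton polytope. General members therefore meet $Y'$ in finitely many points, all in $V$. This gives $N_Y=\deg([Y]\,h_{w_1}\cdots h_{w_r})$.

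Each $h_{w_k}-w_{k,i}x_i$ is an effective divisor supported on $X\setminus V$, so its support does not contain $Y'$. As the $h_{w_k}$ and $x_i$ are nef, replacing the factors $h_{w_k}$ by $w_{k,i_k}x_{i_k}$ one at a time does not increase the degree. This is the lower bound.

Let $Z$ be the closure in $P$ of the cycle cut out in $V$ by the general system. It is the pushforward of a complete intersection in $X$, so its class is $\sum_uW(u)x^u$ by Lemma~\ref{lem:degree} and Theorem~\ref{thm:maxsum}. The solutions on $Y$ are isolated points of $Z\cap\overline Y$. The other components contribute nonnegatively to $Z\cdot\overline Y$, since the tangent bundle of $P$ is globally generated \cite[Section 12.2]{Ful}. This is the upper bound.

Suppose that
\begin{equation}\label{eq:diag}
\deg([Y]\,h_w^r)=\max_u\mu_Y(u)w^u
\end{equation}
for all positive integer vectors $w$. Both sides are homogeneous and continuous by Corollary~\ref{cor:normal}, so \eqref{eq:diag} holds for all $w>0$. By Theorem~\ref{thm:converse}, $\mu_Y$ is a valuated polymatroid and $[Y]=[\Sigma_{\mu_Y}]$. Conversely, in that case the lower bound is always attained, by Theorem~\ref{thm:HR}.

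Finally, let $Y$ be a subgroup. Then so is $tY$ for each $t\in T$. The scheme $\mathcal Y\times_{X_\Delta}\mathcal Y$ is flat over $X_\Delta$, so its part over $T$ is dense, and subtraction maps it into $\mathcal Y$. Hence the points of $Y_\sigma$ form a $T$-stable subgroup of $V$, that is, a linear subspace $\bigoplus_iL_i$ with $L_i\subseteq V_i$. The piece of $f_Y$ on $\sigma$ is thus $b\,x^{\ba-u}$, where $u_i=\dim L_i$ and $b$ is the multiplicity of $Y_\sigma$. The flat limit of $\overline Y$ has $\prod_i\PP(L_i\oplus\kk)$ as a component of multiplicity $b$, so $b\le\mu_Y(u)$. For $1/w\in\sigma$, Corollary~\ref{cor:normal} now gives $\deg([Y]\,h_w^r)=b\,w^u\le\mu_Y(u)w^u$. Together with the lower bound, this proves \eqref{eq:diag}.
\end{proof}

Since $f_Y$ is reduced, Theorem~\ref{thm:general} computes $N_Y$ for every $Y$ and all positive $w_k$ from the multidegrees of the initial degenerations of $Y$.

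\subsection{The weighted valuative group}
We need a variant of the usual Euler characteristic argument for valuations on polytopes.

\begin{lemma}\label{lem:euler}
Let $\theta_1,\dots,\theta_N$ be continuous concave piecewise affine functions on nonempty polytopes $Q_1,\dots,Q_N$, and let $\delta=\pm1$. If $\sum_kc_k\mathbf 1_{Q_k}e^{\delta\theta_k}=0$, then $\sum_kc_ke^{\delta\max\theta_k}=0$.
\end{lemma}

\begin{proof}
Choose a hyperplane arrangement such that each $Q_k$ is a union of relatively open cells $C$ on which $\theta_k$ is affine. We claim that, for every function $\gamma\colon\RR\to\RR$,
\[
\gamma(\max\theta_k)=\sum_{C\subseteq Q_k}(-1)^{\dim C}\gamma(\inf_C\theta_k).
\]
It suffices to take $\gamma=\mathbf 1_{[t,\infty)}$. Then the left side is the compactly supported Euler characteristic of $\{\theta_k\ge t\}$. This set contains $C$ if $\inf_C\theta_k\ge t$. Otherwise its intersection with $C$ is empty or is cut out by a closed half-space whose boundary crosses $C$, and it has Euler characteristic zero. This proves the claim.

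On a fixed cell $C$, exponentials of affine functions are linearly independent unless two of the functions differ by a constant. So the given relation splits on $C$ into relations among proportional functions. Hence $\sum_{k:\,C\subseteq Q_k}c_ke^{\delta\inf_C\theta_k}=0$. Sum over $C$ with signs, and apply the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:val}]
By Legendre duality, $\varphi_\mu(x)=\max_y\widehat\mu(y)x^y$ for $x>0$, and $\widehat\mu(y)=\inf_{x>0}\varphi_\mu(x)/x^y$. We claim that
\begin{equation}\label{eq:relations}
\sum_kc_k\widehat\mu_k=0\quad\Longleftrightarrow\quad\sum_kc_k\varphi_{\mu_k}=0 .
\end{equation}
For the forward direction, fix $x>0$ and apply Lemma~\ref{lem:euler} to $\theta_k(y)=\log(\widehat\mu_k(y)x^y)$ with $\delta=1$. For the reverse direction, fix $y$ and apply it with $\delta=-1$ to $\log(x^y/\varphi_{\mu_k}(x))$, as a function of $\log x\in[-R,R]^E$. Then let $R\to\infty$.

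Since $\varphi_{\mu^\perp}(x)=x^\ba\varphi_\mu(1/x)$, Corollary~\ref{cor:normal} shows that the conditions in \eqref{eq:relations} are equivalent to $\sum_kc_k[\Sigma_{\mu_k}]=0$. So the map is well defined and injective. Its image contains all monomials of degree $n-r$ in the $h_w$, by (M2) and Proposition~\ref{prop:truncate}.

It remains to show that each $\varphi_\rho$ is a polynomial in the $h_w$. By inclusion--exclusion, $\widehat\rho$ is a linear combination of its restrictions to the cells of the regular subdivision defined by $\rho$. By (M3) and \eqref{eq:relations}, we may thus assume that $\rho(u)=b^u\rho_0(u)$, where $b\in\RR^E_{>0}$ and $\rho_0$ is a polymatroid. Now $\varphi_{\rho_0}$ is a polynomial in the $h_S$, and the substitution $x_i\mapsto b_ix_i$ sends $\varphi_{\rho_0}$ to $\varphi_\rho$ and each $h_S$ to some $h_w$.
\end{proof}

\section{Three variants}

\subsection{The weighted dragon Hall--Rado formula}
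One of the factors in Theorem~\ref{thm:HR} may be arbitrary.

\begin{theorem}\label{thm:dragon}
Let $\mu$ have cage $\ba$ and rank $r\ge1$, and let $w_1,\dots,w_{r-1}\in\RR^E_{\ge0}$. Define $b\in\RR^E_{\ge0}$ by
\[
b_i=\max_{i_1,\dots,i_{r-1}}\mu(\be_i+\be_{i_1}+\dots+\be_{i_{r-1}})\,w_{1,i_1}\cdots w_{r-1,i_{r-1}}.
\]
Then $\deg_\mu(h_{w_1}\cdots h_{w_{r-1}}\psi)=\psi(b)$ for every spline $\psi$ of degree one.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:truncate}, $[\Sigma_\mu]h_{w_1}\cdots h_{w_{r-1}}$ is the class of $\max_ib_ix^{\ba-\be_i}$. We may assume $b\neq0$. If $b_i=0$, this spline is $x_i^{a_i}$ times a spline in the other variables, and Lemmas~\ref{lem:push}(1) and~\ref{lem:degree} let us delete $i$. So assume $b>0$. By Proposition~\ref{prop:truncate} again, the class equals $b^\ba h_{1/b}^{n-1}$. Now apply Corollary~\ref{cor:normal} to the reduced spline $\psi$.
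\end{proof}

The class of the polypermutohedral divisor in $X_\ba$ is $\psi=\min_ix_i$, for which the answer is $\min_ib_i$. For a loopless polymatroid and $w_k=\be_{S_k}$, this is $1$ exactly when $S_1,\dots,S_{r-1},\{i\}$ satisfy the Hall--Rado condition for every $i$. That is the dragon Hall--Rado condition of \cite[Theorem 6.4]{EL}.

\subsection{The signed Hall--Rado formula}
From now on let $\ba=(1,\dots,1)$, so that $\EE=E$. For $w,w'\in\RR^E_{\ge0}$, let $h_{w,w'}\in\mathcal A^1$ be the support function of the cross-polytope $\operatorname{conv}(w_i\be_i,-w'_i\be_i:i\in E)$.

\begin{theorem}\label{thm:signed}
For a valuated matroid $\mu$ of rank $r$,
\[
\deg_\mu\big(h_{w_1,w_1'}\cdots h_{w_r,w_r'}\big)=\sum_{I\subseteq E}\ \max_{\{i_1,\dots,i_r\}\supseteq I}\ \mu(\be_{i_1}+\dots+\be_{i_r})\prod_{k:\,i_k\notin I}w_{k,i_k}\prod_{k:\,i_k\in I}w'_{k,i_k}.
\]
Here each maximum is over sequences $(i_1,\dots,i_r)$, and an empty maximum is zero.
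\end{theorem}

\begin{proof}
The Courant functions of the fan of $(\PP^1)^E$ are $x_i=\max(z_i,0)$ and $x_i'=\max(-z_i,0)$, and $h_{w,w'}=\max_i\max(w_ix_i,w_i'x_i')$. So we must find the degree of $\varphi_\rho(x,x')$, where $\rho=\mu^\perp*(w_1,w_1')*\dots*(w_r,w_r')$ is defined on two copies of $E$, with $\mu^\perp$ on the first copy. A monomial $x^u(x')^{u'}$ of degree $n$ has $\deg=1$ if $u+u'=\be_E$, and $\deg=0$ otherwise. By Lemma~\ref{lem:degree} and Theorem~\ref{thm:maxsum}, the answer is $\sum_I\rho(\be_{E\setminus I},\be_I)$, which is the stated sum.
\end{proof}

For example, for a matroid and all weights equal to $1$, the degree is the number of independent sets.

\subsection{The local Hall--Rado formula}
By Theorem~\ref{thm:varieties}, the global formula holds only for special subvarieties. Its local counterpart holds for all of them.

Let $Y\subseteq\kk^E$ be any variety of dimension $r$, with function field $K$ and coordinate functions $y_i\in K$. For a transcendence basis $\{y_i:i\in B\}$, let $\lambda(\be_B)$ be the inseparable degree of $K$ over $\kk(y_i:i\in B)$. Put $\lambda=\infty$ elsewhere. Then $1/\lambda$ is a valuated matroid. In characteristic zero it is the algebraic matroid of $Y$, and in characteristic $p$ the function $\log_p\lambda$ is the Lindstr\"om valuation \cite{BDP,Car}.

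Let $\mathcal O$ be the local ring of $Y_K$ at the $K$-point $(y_i)$. It is regular of dimension $r$. It is the localization of $K\otimes_\kk K$ at the maximal ideal $\mathfrak m$ generated by the elements $t_i=1\otimes y_i-y_i\otimes1$.

\begin{theorem}\label{thm:local}
For $w_1,\dots,w_r\in\ZZ^E_{>0}$, the mixed multiplicity of the ideals $J_k=(t_i^{w_{k,i}}:i\in E)$ of $\mathcal O$ is
\[
e(J_1,\dots,J_r)=\min_{i_1,\dots,i_r\in E}\ \lambda(\be_{i_1}+\dots+\be_{i_r})\,w_{1,i_1}\cdots w_{r,i_r}.
\]
\end{theorem}

\begin{proof}
By Rees's theorem on joint reductions, the left side is the least length of $\mathcal O/(g_1,\dots,g_r)$ with $g_k\in J_k$ \cite[Chapter 17]{HS}. For $|B|=r$, the ring $\mathcal O/(t_i:i\in B)$ is the localization of $K\otimes_{\kk(y_i:i\in B)}K$ at the diagonal, so its length is $\lambda(\be_B)$. Taking $g_k=t_{i_k}^{w_{k,i_k}}$ shows that the left side is at most the right side.

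For the reverse inequality, let $x\in\RR^E_{>0}$ have coordinates that are linearly independent over $\mathbb Q$. Filter $R=K\otimes_\kk K$ by the ideals $F^c=(t^u:u\cdot x\ge c)$. The associated graded ring is $K[T_i:i\in E]/\mathfrak a$ for a monomial ideal $\mathfrak a$. The two actions of $K$ on it agree, since $\mathfrak m$ raises the filtration. The homomorphism
\[
R\to R\otimes_KR=K\otimes_\kk K\otimes_\kk K,\qquad b\otimes b'\mapsto b\otimes1\otimes b',
\]
sends $t_i$ to $t_i\otimes1+1\otimes t_i$. Passing to associated graded rings gives a homomorphism
\[
K[T]/\mathfrak a\to K[T]/\mathfrak a\otimes_KK[T]/\mathfrak a,\qquad T_i\mapsto T_i\otimes1+1\otimes T_i .
\]
Suppose a minimal generator of $\mathfrak a$ were a product $T^uT^v$ of nonconstant monomials in disjoint variables. Its image would contain the nonzero basis element $T^u\otimes T^v$ with coefficient one, which is impossible. So $\mathfrak a=(T_i^{q_i}:i\notin B)$ for some $B$, and $|B|=r$ because $\dim\mathcal O=r$. Put $q=\prod_{i\notin B}q_i$. Then
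\[
\len\mathcal O/F^c\mathcal O\ \sim\ \frac{q\,c^r}{r!\,x^B}\qquad\text{as }c\to\infty .
\]
Moreover $\lambda(\be_B)\le q$, since the associated graded ring of $\mathcal O/(t_i:i\in B)$ is a quotient of $K[T]/(\mathfrak a,\ T_i:i\in B)$.

Now suppose $g_k\in J_k$ and $\mathcal O/(g_1,\dots,g_r)$ has finite length $L$. Put $d_k=\min_iw_{k,i}x_i$, so that $g_k\in F^{d_k}\mathcal O$. Then $F^c\mathcal O$ contains the ideal $(g^v:v\cdot d\ge c)$. The colength of this ideal is at most
\[
L\cdot\#\{v\in\ZZ^r_{\ge0}:v\cdot d<c\}\ \sim\ \frac{L\,c^r}{r!\,d_1\cdots d_r}.
\]
Comparing the two estimates gives
\[
L\ \ge\ \min_u\big(\lambda(u)x^{-u}\big)\cdot\prod_{k=1}^r\min_iw_{k,i}x_i .
\]
By continuity, this holds for all $x>0$. Apply (M4) to $1/\lambda$ and $(1/w_1)*\dots*(1/w_r)$. It provides an $x$ for which this lower bound equals the minimum in the theorem.
\end{proof}

\end{document}
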